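\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\vp}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Measurable rigidity for a single toral automorphism]{Measurable rigidity for a single toral automorphism: invariant foliations and critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ergodic toral automorphisms of equal entropy are measurably isomorphic, whereas a conjugacy which is a homeomorphism must be affine. We locate the passage from flexibility to rigidity for irreducible automorphisms, in two ways. First, we prove that a measurable isomorphism which preserves one nontrivial invariant linear foliation, other than the full stable or the full unstable foliation, is affine. Automorphisms endowed with such a foliation are therefore classified by conjugacy over $\Z$. Second, we find the critical regularity of measurable equivariant maps. For a hyperbolic target there is an explicit exponent $\sigma$, given by ratios of Lyapunov exponents, such that every equivariant map with $L^1$-modulus of continuity $o(r^\sigma)$ is affine. When $\sigma<1$, there are non-affine ones with modulus $O(r^\sigma)$. For a non-hyperbolic target a Dini condition already forces the map to be affine. As an application, a measurable isomorphism from a conservative perturbation of an automorphism of $\T^3$ to a linear model is smooth if it preserves the strong unstable foliation. In the end several examples are studied.
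\end{abstract}

\textbf{2020 MSC}: 37A35; 37A05; 37C15; 37D20; 37D30.

\textbf{Keywords}: Toral automorphisms; isomorphism rigidity; strong unstable foliation; entropy; mutual information; Lyapunov exponents; modulus of continuity.

\section{Introduction}

Let $X=\T^d$ and $Y=\T^p$. On both tori, denote by $m$ the Haar measure and by $\pi$ the projection from the universal cover. Let $A\in GL_d(\Z)$ and $B\in GL_p(\Z)$ be ergodic automorphisms. A Borel map $\phi:X\to Y$ is called \textbf{equivariant} if $\phi\circ A=B\circ\phi$ $m$-a.e., and \textbf{affine} if it coincides a.e. with a translate of a continuous homomorphism.

Katznelson proved in \cite{Ka} that ergodic toral automorphisms are Bernoulli. By Ornstein's theorem \cite{O}, they are then classified up to isomorphism by their entropy. For $\T^2$ this had been shown by Adler and Weiss \cite{AW} using Markov partitions, which are adapted to the stable and unstable foliations. So non-affine equivariant maps are abundant, and they retain neither the dimension of the torus nor the individual Lyapunov exponents.

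The topological situation is the opposite one: a homeomorphism which conjugates two ergodic toral automorphisms is affine (\cite{AP}, \cite{Wa}). Measurable conjugacies also become affine when one has several commuting automorphisms. This is the isomorphism rigidity of higher rank actions, proved by Katok, Katok and Schmidt \cite{KKS} and by Einsiedler and Lindenstrauss \cite{EL}. Those proofs use elements of the acting group which are isometric, or nearly so, along a Lyapunov foliation. A single hyperbolic automorphism has no such elements.

Preservation of invariant foliations is a known source of rigidity for \textit{continuous} maps. For instance Brown \cite{Br} used the fact that a homeomorphism preserving two transverse irrational linear foliations is affine. Kalinin and Sadovskaya \cite{KS} obtained smoothness along the weak foliation for a topological conjugacy which sends the strong foliation of a perturbation to the linear one.

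\

\textbf{Main goals of the paper:}

We consider two questions which lie between the theorems of Ornstein and of Adler--Palais.

a) \textit{Which invariant foliations can be preserved by a non-affine measurable conjugacy?}

b) \textit{How regular can a non-affine measurable equivariant map be?}

\noindent As far as we know, neither has been answered for a single automorphism. We treat both for irreducible automorphisms. Thus, unless stated otherwise, $A$ and $B$ are \textbf{ergodic and have characteristic polynomials irreducible over $\mathbb Q$}.

Write $\R^d=E^s_A\oplus E^c_A\oplus E^u_A$ for the splitting given by the eigenvalues of modulus $<1$, $=1$ and $>1$, and similarly for $B$. We denote by $|\cdot|$ the maximum norm, and by $\|\cdot\|\le 1/2$ the induced distance to $0$ on a torus. Our main objects are the \textbf{increments}
$$\Delta_t\phi(x)=\phi(x+t)-\phi(x),\qquad t\in X.$$
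For $v\in\R^d$ we write $x+v$ and $\Delta_v\phi$ in place of $x+\pi(v)$ and $\Delta_{\pi(v)}\phi$. The \textbf{$L^1$-modulus of continuity} of $\phi$ is
$$\omega_\phi(r)=\sup_{\|t\|\le r}\int_X\|\Delta_t\phi\|\,dm .$$
For every Borel map, $\omega_\phi(r)\to0$ as $r\to 0$. The failure of an increment to be constant is measured by
$$\rho_\phi(t)=\int_X\int_X\|\Delta_t\phi(x)-\Delta_t\phi(x')\|\,dm(x)\,dm(x').$$

\

\textbf{Outline of the paper:}

$\bullet$ In \textbf{Section \ref{incr}} we prove the estimate on which the other results rest. It concerns one single increment.

\begin{theorem}\label{tinc}
Let $A$ be any ergodic automorphism of $X$, not necessarily irreducible, and let $\phi:X\to Y$ be equivariant. Let $F\subset\R^p$ be a $B$-invariant subspace which does not contain $E^u_B$. If $t\in X$ satisfies $\Delta_t\phi(x)\in\pi(F)$ for a.e. $x$, then
$$\lim_{\ell\to\infty}\frac1\ell\sum_{j=0}^{\ell-1}\rho_\phi(A^jt)=0.$$
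\end{theorem}

The proof compares two properties of the orbit of $\Delta_t\phi(x)$ under $B$. Since the leaf $\pi(F)$ is Diophantine, a long late segment of this orbit essentially determines the earlier part. On the other hand, the $j$-th point of the orbit is approximately a function of the position of $A^jx$, so the two segments share only a small amount of information per unit time. Hence the earlier part is almost deterministic.

The arithmetic input is the Liouville-type estimate used by Katznelson \cite{Ka}. Increments of equivariant maps were used for isomorphism rigidity of $\Z^k$-actions by Bhattacharya and Schmidt \cite{BS}.

\

$\bullet$ In \textbf{Section \ref{fol}} we study invariant foliations.

\begin{theorem}[Rigidity along a foliation]\label{tfol}
Let $E\ne\{0\}$ be an $A$-invariant subspace of $\R^d$, and let $F\neq\R^p$ be a $B$-invariant subspace. Assume that neither of the following holds:
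\begin{equation}\label{exc}
E\subset E^u_A\ \text{ and }\ F\supset E^u_B;\qquad\qquad E\subset E^s_A\ \text{ and }\ F\supset E^s_B .
\end{equation}
Let $\phi:X\to Y$ be an equivariant map such that
\begin{equation}\label{leaf}
\text{for every } v\in E,\quad \Delta_v\phi(x)\in\pi(F)\ \text{ for a.e. }x\in X.
\end{equation}
Then $\phi$ is affine.

If $B$ is hyperbolic, then in both cases of \eqref{exc} there exist non-affine equivariant maps satisfying \eqref{leaf}.
\end{theorem}

Notice that $\phi$ is not assumed to be invertible, or to preserve Haar measure, or to have any regularity along the leaves.

\begin{definition}\label{diso}
An \textbf{isomorphism of the pairs} $(A,E)$ and $(B,F)$ is an equivariant isomorphism of measure spaces $\phi:(X,m)\to(Y,m)$ such that, for all $x,x'$ in some set of full measure,
$$x'-x\in\pi(E)\iff \phi(x')-\phi(x)\in\pi(F).$$
\end{definition}

\begin{theorem}[Classification]\label{tclass}
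Let $E$ be an $A$-invariant subspace different from $\{0\}$, $E^s_A$, $E^u_A$ and $\R^d$, and let $F$ be any $B$-invariant subspace. Then every isomorphism of the pairs $(A,E)$ and $(B,F)$ is affine. The two pairs are isomorphic if and only if $d=p$ and there exists $L\in GL_d(\Z)$ with $LA=BL$ and $LE=F$.
\end{theorem}

\

$\bullet$ In \textbf{Section \ref{reg}} we find the critical regularity. Let $a^+$ and $a^-$ be the logarithms of the spectral radii of $A$ and of $A^{-1}$. If $B$ is hyperbolic, let $b^+$ and $b^-$ be the smallest positive Lyapunov exponents of $B$ and of $B^{-1}$, and put
$$\sigma=\min\Big\{\frac{b^+}{a^+},\ \frac{b^-}{a^-},\ 1\Big\}.$$

\begin{theorem}[Critical regularity]\label{treg}
Let $\phi:X\to Y$ be equivariant.

a) If $B$ is hyperbolic and $\omega_\phi(r)=o(r^\sigma)$ as $r\to0$, then $\phi$ is affine.

b) If $B$ is not hyperbolic and $\int_0^1\omega_\phi(r)\,\frac{dr}{r}<\infty$, then $\phi$ is affine.

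c) If $B$ is hyperbolic, there exists a non-affine equivariant map $\psi:X\to Y$ with $\omega_\psi(r)=O(r^\sigma)$ when $\sigma<1$, and with $\omega_\psi(r)=O(r\log\frac1r)$ when $\sigma=1$.
\end{theorem}

For hyperbolic $A=B$ we have $\sigma<1$ as soon as two expanding, or two contracting, eigenvalues have different moduli. In this case every commuting map of Sobolev class $W^{s,1}$ with $s>\sigma$ is affine.

\

$\bullet$ In \textbf{Section \ref{nonlin}} we pass to nonlinear maps. Call a matrix in $GL_3(\Z)$ \textbf{admissible} if its eigenvalues are real and satisfy $|\lambda_1|<1<|\lambda_2|<|\lambda_3|$. Such a matrix is irreducible and ergodic. Every diffeomorphism $f$ which is $C^1$-close to it has a one-dimensional strong unstable foliation $W^{uu}_f$.

\begin{theorem}\label{tnl}
Every admissible matrix $A$ has a $C^1$-neighbourhood $\mathcal U$ with the following property. Let $f\in\mathcal U$ be a $C^2$ diffeomorphism preserving $m$, and let $B$ be any admissible matrix. Let $\phi$ be an automorphism of the measure space $(\T^3,m)$ with $\phi\circ f=B\circ\phi$ a.e. Assume that, on a set of full measure, two points lie on the same leaf of $W^{uu}_f$ if and only if their images lie on the same leaf of $W^{uu}_B$. Then $\phi$ coincides a.e. with a $C^1$ diffeomorphism.
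\end{theorem}

This combines Theorem \ref{tclass} with the Lyapunov spectrum rigidity of Saghin and Yang \cite{SY} (see also \cite{GKS}).

\

$\bullet$ In \textbf{Section \ref{ex}} we give several classes of \textbf{Examples}, among them the maps which show that Theorems \ref{tfol} and \ref{treg} are sharp.

Two points about sharpness are not settled here. We do not decide whether the exceptions \eqref{exc} are necessary when $B$ is not hyperbolic. Also, the map in Theorem \ref{treg} c) is not an isomorphism. We show that the critical exponent is attained by an isomorphism for the product $A\times A$, but we do not show this for $A$ itself.

\section{Increments of equivariant maps}\label{incr}

\subsection{Preliminaries}

We will use the following standard consequences of irreducibility and ergodicity, for $A$ and for $B$.
\begin{itemize}
\item The eigenvalues are simple, and the stable and unstable spaces are nonzero. Every invariant subspace is the direct sum of its intersections with $E^s$, $E^c$ and $E^u$.
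\item The only invariant subtori are $\{0\}$ and the whole torus. Hence every nonzero invariant subspace has dense projection, and every proper invariant subspace meets the integer lattice only at $0$.
\end{itemize}

For an equivariant map $\phi$, for $t,t'\in X$ and for $j\in\Z$, we have a.e.
\begin{equation}\label{coc}
\Delta_{t+t'}\phi(x)=\Delta_t\phi(x+t')+\Delta_{t'}\phi(x),\qquad B^j\Delta_t\phi(x)=\Delta_{A^jt}\phi(A^jx).
\end{equation}

\begin{lemma}\label{laff}
The function $\rho_\phi$ is continuous, and its zero set is a closed subgroup of $X$. If $\rho_\phi\equiv0$, then $\phi$ is affine.
\end{lemma}

\begin{proof}
We have $|\rho_\phi(t)-\rho_\phi(t')|\le2\omega_\phi(\|t-t'\|)$, so $\rho_\phi$ is continuous. Also $\rho_\phi(t)=0$ if and only if $\Delta_t\phi$ is a.e. equal to a constant $L(t)$. By \eqref{coc}, such $t$ form a subgroup and $L$ is a homomorphism on it. It is continuous, because $\|L(t)\|\le\omega_\phi(\|t\|)$. If this subgroup is $X$, then $\phi-L$ is a.e. invariant under every translation, hence a.e. constant.
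\end{proof}

\begin{lemma}\label{lapp}
For every $\vp>0$ there is a finite partition $\cP$ of $X$ with the following property. For every $t\in X$ there exists a map $g_t:X\to Y$, constant on the atoms of $\cP$, with $\int\|\Delta_t\phi-g_t\|\,dm<\vp$.
\end{lemma}

\begin{proof}
The map $t\mapsto\Delta_t\phi$ is continuous for the $L^1$ distance, so its image is compact. Choose a finite $\vp/2$-net in this image, and approximate each member of the net within $\vp/2$ by a simple function. Let $\cP$ be the partition generated by these simple functions.
\end{proof}

\subsection{Recovering the past of a point of $\pi(F)$}

\begin{lemma}\label{lpast}
Let $F$ be a $B$-invariant subspace which does not contain $E^u_B$. There exist $\delta_0,\theta\in(0,1)$, $K\geq1$ and an integer $C\ge2$, depending only on $B$ and $F$, such that the following holds for every $R\ge1$ and every $\ell\ge\ell_0(R)$. If $0<\delta\le\delta_0$ and $u\in F$ satisfies
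$$|u|\le2R\quad\text{ and }\quad\|\pi(B^ju)\|\le\delta\ \text{ for }\ \ell\le j\le C\ell,$$
then $|B^ju|\le K(\delta+R\theta^j)$ for $0\le j\le\ell$.
\end{lemma}

\begin{proof}
The complexification of $F$ is a sum of eigenlines. It omits the eigenline of some eigenvalue $\beta$ with $|\beta|>1$. So there is a nonzero complex linear form $\eta$ with $\eta\circ B=\beta\eta$ and $\eta|_F=0$. We may take its coefficients to be algebraic integers of $\mathbb Q(\beta)$.

The $p$ Galois conjugates of $\eta$ are eigenvectors for the $p$ distinct eigenvalues, so they form a basis of the dual space. If $k\in\Z^p$ and $\eta(k)=0$, then all the conjugates vanish at $k$, so $k=0$. Thus for $k\ne0$ the norm of $\eta(k)$ is a nonzero rational integer, which gives $c_0>0$ with
\begin{equation}\label{liou}
|\eta(k)|\ge c_0|k|^{-(p-1)},\qquad k\in\Z^p\setminus\{0\}.
\end{equation}

Let $|B|$ be the operator norm of $B$. Put $\delta_0=\frac1{2(1+|B|)}$, and choose $C$ with $|\beta|^{C-1}>|B|^{p-1}$. For $\ell\le j\le C\ell$ write $B^ju=k_j+r_j$, with $k_j\in\Z^p$ and $|r_j|\le\delta$. For $\ell\le j<C\ell$, the integer vector $k_{j+1}-Bk_j=Br_j-r_{j+1}$ has norm at most $1/2$, so it vanishes. Hence $r_{C\ell}=B^{(C-1)\ell}r_\ell$. Since $\eta(B^\ell u)=0$, we obtain
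$$|\eta(k_\ell)|=|\eta(r_\ell)|=|\beta|^{-(C-1)\ell}|\eta(r_{C\ell})|\le|\eta|\,|\beta|^{-(C-1)\ell}.$$
On the other hand $|k_\ell|\le3R|B|^\ell$. By \eqref{liou} and the choice of $C$, it follows that $k_\ell=0$ once $\ell\geq\ell_0(R)$. Thus $|B^\ell u|\le\delta$.

Now write $u=u^s+u'$, with $u^s\in E^s_B$ and $u'\in E^c_B\oplus E^u_B$. For suitable $K$ and $\theta$ we have $|B^ju^s|\le KR\theta^j$ for $j\ge0$. The powers of $B^{-1}$ are bounded on $E^c_B\oplus E^u_B$, because $B$ is diagonalizable over $\mathbb C$. So, after increasing $K$, we get $|B^ju'|=|B^{j-\ell}(B^\ell u')|\le K\delta$ for $j\le\ell$.
\end{proof}

\subsection{The information estimate}

For finite partitions $\alpha,\alpha'$ of $(X,m)$, denote by $H(\alpha)$ the entropy, and by
$$I(\alpha;\alpha')=H(\alpha)-H(\alpha\,|\,\alpha')$$
the mutual information. Write $\alpha_i^j=\bigvee_{n=i}^jA^{-n}\alpha$. We use the inequalities of Fano and of Pinsker (see \cite{CT}). We also use that an ergodic toral automorphism is Bernoulli \cite{Ka}, hence has the K-property. Thus for every finite partition $\alpha$,
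\begin{equation}\label{K}
H(\alpha\,|\,\alpha_M^\infty)\longrightarrow H(\alpha)\quad\text{as }M\to\infty.
\end{equation}

\

\textbf{Proof of Theorem \ref{tinc}.}
Let $\delta_0,\theta,K,C$ be given by Lemma \ref{lpast}. Put $D_j(x)=B^j\Delta_t\phi(x)$. By \eqref{coc}, $D_j=\Delta_{A^jt}\phi\circ A^j$ a.e., so
\begin{equation}\label{rhoD}
\rho_\phi(A^jt)=\iint\|D_j(x)-D_j(x')\|\,dm(x)\,dm(x').
\end{equation}

\textit{Step 1: choice of the parameters.} Fix $0<\gamma\le\delta_0$. By Lemma \ref{lapp} there are a finite partition $\cP$ and, for each $j\geq0$, an $A^{-j}\cP$-measurable map $U_j:X\to Y$ with
\begin{equation}\label{U}
\int\|D_j-U_j\|\,dm<\gamma .
\end{equation}
By \eqref{K}, choose $M\ge1$ with $H(\cP\,|\,\cP_M^\infty)>H(\cP)-\gamma^2$. By the hypothesis, choose $R\ge1$ such that the set
$$G=\{x\in X:\ \Delta_t\phi(x)=\pi(w)\text{ for some }w\in F,\ |w|\le R\}$$
has $m(G)>1-\gamma$. Let $N\subset Y$ be a finite $\gamma/4$-dense set. Finally choose $\vp\in(0,1/2)$ so small that
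$$\vp':=-\vp\log\vp-(1-\vp)\log(1-\vp)+\vp\log\operatorname{Card}N<\frac{\gamma^2}{CM}.$$

\textit{Step 2: a discretization of the orbit.} By Lemma \ref{lapp} there are a finite partition $\cQ$ refining $\cP$, and $A^{-j}\cQ$-measurable maps $U_j'$, with $\int\|D_j-U_j'\|\,dm<\vp\gamma/4$. Let $Z_j'$ be a point of $N$ nearest to $U_j'$, ties being broken by a fixed order on $N$. Put $Z_j=Z_j'$ where $\|Z'_j-D_j\|\le\gamma/2$. Elsewhere let $Z_j$ be a point of $N$ nearest to $D_j$. Then
\begin{equation}\label{Z}
\|Z_j-D_j\|\le\gamma/2\quad\text{everywhere.}
\end{equation}
Moreover $m(Z_j\ne Z_j')\le m(\|D_j-U_j'\|>\gamma/4)<\vp$. Since $Z_j'$ is $A^{-j}\cQ$-measurable, Fano's inequality gives $H(Z_j\,|\,A^{-j}\cQ)\le\vp'$.

For $\ell\ge\ell_0(R)$, let $\cW$ be the finite partition generated by the maps $Z_j$, $\ell\le j\le C\ell$. Then
\begin{equation}\label{W}
H(\cW\,|\,\cQ_\ell^{C\ell})\le C\ell\vp'<\gamma^2\ell/M.
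\end{equation}

\textit{Step 3: $\cW$ is almost independent of most earlier times.} The sequence $\frac1nH(\cQ_0^{n-1})$ converges, so
$$I(\cQ_0^{\ell-1};\cQ_\ell^{C\ell})=H(\cQ_0^{\ell-1})+H(\cQ_\ell^{C\ell})-H(\cQ_0^{C\ell})=o(\ell).$$
Together with \eqref{W}, this gives
\begin{equation}\label{MI}
I(\cP_0^{\ell-1};\cW)\le I(\cQ_0^{\ell-1};\cQ_\ell^{C\ell})+H(\cW\,|\,\cQ_\ell^{C\ell})\le\gamma^2\ell/M+o(\ell).
\end{equation}

Put $I_j=I(A^{-j}\cP;\cW)$. Let $J$ be the set of integers in $[0,\ell)$ which lie in a given residue class modulo $M$, and let $\cP_J=\bigvee_{j\in J}A^{-j}\cP$. By the chain rule and the choice of $M$,
$$H(\cP_J)\ge\sum_{j\in J}\big(H(\cP)-\gamma^2\big).$$
Also $H(\cP_J\,|\,\cW)\le\sum_{j\in J}H(A^{-j}\cP\,|\,\cW)$. Therefore
$$\sum_{j\in J}(I_j-\gamma^2)\le I(\cP_J;\cW)\le I(\cP_0^{\ell-1};\cW).$$
Adding over the $M$ residue classes and using \eqref{MI}, we obtain
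\begin{equation}\label{sumI}
\frac1\ell\sum_{j=0}^{\ell-1}I_j\le2\gamma^2+o(1).
\end{equation}

\textit{Step 4: $\cW$ predicts the earlier increments.} In each atom of $\cW$ which meets $G$ choose a point $x^*\in G$, and put $V_j=D_j(x^*)$ on that atom. Put $V_j=0$ on the other atoms. So $V_j$ is $\cW$-measurable.

Let $x\in G$, and let $x^*$ be the point chosen in its atom. Then $\Delta_t\phi(x)-\Delta_t\phi(x^*)=\pi(u)$ for some $u\in F$ with $|u|\le2R$. By \eqref{Z},
$$\|\pi(B^ju)\|=\|D_j(x)-D_j(x^*)\|\le\gamma\qquad\text{for }\ell\le j\le C\ell.$$
Lemma \ref{lpast} now shows that $\|D_j(x)-V_j(x)\|\le K(\gamma+R\theta^j)$ for $0\le j<\ell$. Hence
\begin{equation}\label{V}
\int\|D_j-V_j\|\,dm\le\gamma+K(\gamma+R\theta^j),\qquad0\le j<\ell.
\end{equation}

\textit{Step 5: conclusion.} The map $U_j$ is $A^{-j}\cP$-measurable and $V_j$ is $\cW$-measurable. By Pinsker's inequality, the joint law of $(U_j,V_j)$ is within total variation distance $\sqrt{I_j}$ of the product of its marginals. Thus
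$$\iint\|U_j(x)-V_j(x')\|\,dm(x)\,dm(x')\le\int\|U_j-V_j\|\,dm+\sqrt{I_j}.$$
By \eqref{rhoD} and the triangle inequality,
$$\rho_\phi(A^jt)\le2\int\|D_j-U_j\|\,dm+2\int\|D_j-V_j\|\,dm+\sqrt{I_j}.$$
We average over $0\le j<\ell$, and use \eqref{U}, \eqref{V}, \eqref{sumI} and the Cauchy--Schwarz inequality. This gives
$$\limsup_{\ell\to\infty}\frac1\ell\sum_{j=0}^{\ell-1}\rho_\phi(A^jt)\le(4+2K+\sqrt2)\gamma .$$
Since $K$ does not depend on $\gamma$, the theorem follows. $\hfill\square$

\section{Rigidity of invariant foliations}\label{fol}

We first apply Theorem \ref{tinc} to a whole expanding subspace.

\begin{proposition}\label{pexp}
Let $A$ be any ergodic automorphism of $X$, and let $E\subset E^u_A$ be an invariant subspace with $\pi(E)$ dense in $X$. Let $F$ be a $B$-invariant subspace not containing $E^u_B$. Then every equivariant map satisfying \eqref{leaf} is affine.
\end{proposition}

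\begin{proof}
Let $\nu$ be the normalized Lebesgue measure on a ball of $E$. The measures $(\pi\circ A^j)_*\nu$ converge weakly to $m$. Indeed, a nonzero integer linear form $k$ does not vanish on $E$, because $\pi(E)$ is dense. Since $A$ expands $E$, the norm of $k\circ A^j|_E$ tends to infinity. So the corresponding Fourier coefficient tends to $0$ by the Riemann--Lebesgue Lemma.

As $\rho_\phi$ is continuous, Theorem \ref{tinc} and bounded convergence give
$$\int_X\rho_\phi\,dm=\lim_{\ell\to\infty}\int\frac1\ell\sum_{j=0}^{\ell-1}\rho_\phi(\pi(A^jv))\,d\nu(v)=0.$$
Hence $\rho_\phi\equiv0$, and Lemma \ref{laff} applies.
\end{proof}

Now let $F\ne\R^p$, and let $\phi$ be an equivariant map satisfying \eqref{leaf}. The restriction $\pi|_F$ is injective and has a Borel inverse. So there is a Borel map $c:E\times X\to F$ such that, for each $v\in E$, $\pi(c(v,x))=\Delta_v\phi(x)$ a.e. By injectivity and \eqref{coc}, for all $v,v'\in E$ we have a.e.
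\begin{equation}\label{lift}
c(v+v',x)=c(v,x+v')+c(v',x),\qquad c(Av,Ax)=Bc(v,x).
\end{equation}

\begin{lemma}\label{ldir}
If $*\in\{s,c,u\}$ and $v\in E\cap E^*_A$, then $c(v,x)\in F\cap E^*_B$ for a.e. $x$.
\end{lemma}

\begin{proof}
Let $q_R(v)=m(\{x:|c(v,x)|>R\})$, which decreases to $0$ as $R\to\infty$. By \eqref{lift},
$$q_{2R}(v)\le q_R(v')+q_R(v'-v)\qquad\text{for all }v,v'\in E.$$
Fix $T>0$. Integrating over $|v'|\le T$, we see that $\sup_{|v|\le T}q_{2R}(v)$ is at most a constant times $\int_{|v'|\le2T}q_R(v')\,dv'$. This tends to $0$ as $R\to\infty$. So the laws of $c(v,\cdot)$, $|v|\le T$, form a tight family.

By \eqref{lift}, $B^{n}c(v,\cdot)$ has the same law as $c(A^nv,\cdot)$ for $n\in\Z$. If the backward orbit of $v$ is bounded, tightness therefore forces the $E^s_B$-component of $c(v,\cdot)$ to vanish a.e. In the same way the $E^u_B$-component vanishes a.e. if the forward orbit of $v$ is bounded. This proves the lemma for $*=c$.

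Let $v\in E\cap E^u_A$, and write $c(v,\cdot)=w^u+w^c$. We have
$$\int\|\pi(B^{-n}c(v,x))\|\,dm(x)\le\omega_\phi(|A^{-n}v|)\to0,$$
and $B^{-n}w^u\to0$ pointwise. Hence $\pi(B^{-n}w^c)\to0$ in measure. But where $w^c\ne0$, the orbit of $w^c$ stays in a compact subset of $E^c_B\setminus\{0\}$, and this subset contains no integer point. So $w^c=0$ a.e. The case $*=s$ is symmetric.
\end{proof}

\textbf{Proof of Theorem \ref{tfol}.} The non-affine maps are constructed in Proposition \ref{pex} below. For the rigidity statement we distinguish three cases.

\textit{Case 1: $E_0:=E\cap E^c_A\ne\{0\}$.} By Lemma \ref{ldir}, $\Delta_v\phi\in\pi(E^c_B)$ a.e., for every $v\in E_0$. So Theorem \ref{tinc} applies to $t=\pi(v)$, with $E^c_B$ in place of $F$. The map $A$ preserves an inner product on $E_0$. Hence it preserves the normalized Lebesgue measure $\nu$ on the corresponding unit ball, and
$$\int\rho_\phi(\pi(v))\,d\nu(v)=\int\frac1\ell\sum_{j=0}^{\ell-1}\rho_\phi(\pi(A^jv))\,d\nu(v)\longrightarrow0.$$
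Thus $\rho_\phi\circ\pi$ vanishes on this ball. By Lemma \ref{laff}, $\rho_\phi$ vanishes on the closure of $\pi(E_0)$, which is $X$. So $\phi$ is affine.

\textit{Case 2: $E\cap E^u_A$ and $E\cap E^s_A$ are both nonzero.} Let $v\in E\cap E^u_A$ and $w\in E\cap E^s_A$. Expanding $c(v+w,x)$ in two ways by \eqref{lift}, we get a.e.
$$c(v,x+w)-c(v,x)=c(w,x+v)-c(w,x).$$
By Lemma \ref{ldir}, the left side lies in $E^u_B$ and the right side in $E^s_B$, so both vanish. Hence $c(w,\cdot)$ is a.e. invariant under each translation from the dense subgroup $\pi(E\cap E^u_A)$, and is a.e. constant. So $\rho_\phi$ vanishes on the dense set $\pi(E\cap E^s_A)$, and $\phi$ is affine by Lemma \ref{laff}.

\textit{Case 3: $E\subset E^u_A$ or $E\subset E^s_A$.} If $E\subset E^u_A$, then $F\not\supset E^u_B$ by hypothesis, and Proposition \ref{pexp} applies. If $E\subset E^s_A$, we apply it to $A^{-1}$ and $B^{-1}$. $\hfill\square$

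\

\textbf{Proof of Theorem \ref{tclass}.} Let $\phi$ be an isomorphism of the pairs. Then $\phi$ satisfies \eqref{leaf}, and $\phi^{-1}$ satisfies \eqref{leaf} with $E$ and $F$ exchanged. We have $F\ne\R^p$, since $\pi(E)$ has measure zero. Also $F\ne\{0\}$, since otherwise $\phi$ would be invariant under the dense subgroup $\pi(E)$, hence constant.

Suppose that Theorem \ref{tfol} applies neither to $\phi$ nor to $\phi^{-1}$. Up to replacing $A,B$ by their inverses, we then have $E\subset E^u_A$ and $F\supset E^u_B$. In particular $F\not\subset E^s_B$. So the exception which occurs for $\phi^{-1}$ must be $F\subset E^u_B$ and $E\supset E^u_A$. Thus $E=E^u_A$, contrary to the hypothesis. Hence one of $\phi$, $\phi^{-1}$ is affine.

The linear part of an affine isomorphism of measure spaces is surjective and has trivial kernel. So $d=p$ and $\phi(x)=Lx+y_0$ a.e., with $L\in GL_d(\Z)$. Equivariance gives $LA=BL$. By \eqref{leaf}, the vector space $LE$ is covered by countably many translates of $F$, so $LE\subset F$. Similarly $L^{-1}F\subset E$. Conversely, any $L$ as in the statement is an isomorphism of the pairs. $\hfill\square$

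\section{The critical regularity}\label{reg}

We need the following elementary remark. Let $y\in Y$ satisfy $B^{-j}y\to0$ as $j\to\infty$. For large $j$, the shortest lifts $r_j$ of $B^{-j}y$ satisfy $r_{j+1}=B^{-1}r_j$, and they tend to $0$. Hence $y=\pi(w)$ for some $w\in E^u_B$, and $\|B^{-j}y\|=|B^{-j}w|$ for all large $j$.

Also, by \eqref{coc}, for every $v\in\R^d$ and $j\in\Z$,
\begin{equation}\label{dec}
\int\|B^{-j}\Delta_v\phi\|\,dm=\int\|\Delta_{A^{-j}v}\phi\|\,dm\le\omega_\phi(|A^{-j}v|).
\end{equation}

\textbf{Proof of Theorem \ref{treg}.}
a) If $\sigma=1$, then for every $v$ we have $\int\|\Delta_v\phi\|\,dm\le n\,\omega_\phi(|v|/n)\to0$. So $\phi$ is constant.

Assume $\sigma<1$. Replacing $A,B$ by their inverses if necessary, we may suppose that $\sigma=b^+/a^+$. Let $E$ be the real invariant subspace of $A$ given by the eigenvalues of modulus $e^{a^+}$. Let $F$ be the real invariant subspace of $B$ given by the eigenvalues of modulus greater than $e^{b^+}$. Then $F$ does not contain $E^u_B$.

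For $v\in E$ we have $|A^{-j}v|=O(e^{-a^+j})$. So \eqref{dec} gives
$$\int\|B^{-j}\Delta_v\phi\|\,dm=o(e^{-b^+j}).$$
These integrals are summable, hence $B^{-j}\Delta_v\phi(x)\to0$ a.e. By the remark, $\Delta_v\phi(x)=\pi(w(x))$ with $w(x)\in E^u_B$. By Fatou's Lemma,
$$\liminf_{j\to\infty}e^{b^+j}|B^{-j}w(x)|=0\quad\text{for a.e. }x.$$
So $w(x)$ has no component along the eigenvalues of modulus $e^{b^+}$, that is, $w(x)\in F$. Thus \eqref{leaf} holds, and $\phi$ is affine by Proposition \ref{pexp}.

b) Let $v\in E^u_A$. Since $|A^{-j}v|$ decays exponentially, the Dini condition implies that $\sum_{j\ge0}\omega_\phi(|A^{-j}v|)<\infty$. By \eqref{dec} and the remark, $\Delta_v\phi\in\pi(E^u_B)$ a.e. In the same way $\Delta_v\phi\in\pi(E^s_B)$ a.e., for $v\in E^s_A$.

By \eqref{coc}, condition \eqref{leaf} then holds for $E=E^s_A\oplus E^u_A$ and $F=E^s_B\oplus E^u_B$. As $B$ is not hyperbolic, $F\ne\R^p$. Neither case of \eqref{exc} occurs, so $\phi$ is affine by Theorem \ref{tfol}.

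c) This is proved in Proposition \ref{pex}. $\hfill\square$

\section{Conservative Anosov diffeomorphisms of $\T^3$}\label{nonlin}

Let $A$ be admissible, and let $f$ be a $C^2$ diffeomorphism which preserves $m$ and is $C^1$-close to $A$. Then $f$ is Anosov, partially hyperbolic and ergodic. Denote its Lyapunov exponents by $\chi_1(f)<0<\chi_2(f)<\chi_3(f)$. We use two known results.

\begin{theorem*}[\cite{SY}]
If $f$ is sufficiently $C^1$-close to $A$ and $\chi_i(f)=\chi_i(A)$ for $i=1,2,3$, then $f$ is conjugate to $A$ by a $C^1$ diffeomorphism.
\end{theorem*}

For the second result, take a finite partition of $\T^3$ of small diameter. Let $\xi_f$ be the measurable partition obtained by intersecting its atoms with the local leaves of $W^{uu}_f$. By \cite[Theorem A and Corollary A.2]{HHW}, for every finite partition $\alpha$ of sufficiently small diameter, the limit in \eqref{hu} below exists and equals the entropy of $m$ along $W^{uu}_f$. Since $m$ has absolutely continuous conditional measures on $W^{uu}_f$, this entropy is $\chi_3(f)$ by \cite{LY}. Thus
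\begin{equation}\label{hu}
\lim_{n\to\infty}\frac1nH\Big(\bigvee_{j=0}^{n-1}f^{-j}\alpha\ \Big|\ \xi_f\Big)=\chi_3(f).
\end{equation}

A measurable isomorphism need not send plaques to plaques, so we need the following comparison.

\begin{lemma}\label{lleaf}
Let $\zeta$ be a measurable partition each of whose atoms is contained, mod $0$, in a leaf of $W^{uu}_f$. Then for every finite partition $\alpha$ of sufficiently small diameter,
$$\limsup_{n\to\infty}\frac1nH\Big(\bigvee_{j=0}^{n-1}f^{-j}\alpha\ \Big|\ \zeta\Big)\le\chi_3(f).$$
\end{lemma}

\begin{proof}
Every leaf meets only countably many atoms of $\xi_f$. So the conditional measures of $\zeta$ project to purely atomic measures on $\T^3/\xi_f$. By \cite{Ro}, there is then a countable partition $\{G_1,G_2,\dots\}$ whose join with $\zeta$ refines $\xi_f$ mod $0$.

Let $G_N'=\bigcup_{i>N}G_i$ and $\alpha^n=\bigvee_{j<n}f^{-j}\alpha$. Conditioning further on the finite partition $\{G_1,\dots,G_N,G_N'\}$, we get
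$$H(\alpha^n\,|\,\zeta)\le\log(N+1)+H(\alpha^n\,|\,\xi_f)+m(G_N')\,n\log\operatorname{Card}\alpha .$$
Divide by $n$, use \eqref{hu}, and then let $N\to\infty$.
\end{proof}

\textbf{Proof of Theorem \ref{tnl}.}
Choose a finite partition $\alpha$ such that both $\alpha$ and $\phi(\alpha)$ have small diameter. For this one takes the join of a fine partition with the preimage of another fine partition. The atoms of $\zeta=\phi^{-1}\xi_B$ lie mod $0$ in leaves of $W^{uu}_f$. So \eqref{hu} for $B$, together with Lemma \ref{lleaf} for $f$, gives $\chi_3(B)\le\chi_3(f)$. The reverse inequality follows by exchanging the roles of $f$ and $B$.

Since $f$ and $B$ have the same entropy, Pesin's formula gives $\chi_2(f)+\chi_3(f)=\chi_2(B)+\chi_3(B)$. For both maps the three exponents add up to $0$. Hence $\chi_i(f)=\chi_i(B)$ for $i=1,2,3$.

Only finitely many monic integer cubic polynomials have all their roots in a given bounded set. So there is $\vp>0$ such that any admissible matrix whose exponents are $\vp$-close to those of $A$ has the same exponents as $A$. The three invariant line bundles of $f$ depend continuously on $f$ in the $C^1$ topology. Hence we may choose $\mathcal U$ so that the exponents of $f$ are $\vp$-close to those of $A$. Then $\chi_i(f)=\chi_i(A)$ for all $i$. By the theorem of Saghin and Yang, for $\mathcal U$ small there is a $C^1$ diffeomorphism $g$ with $g\circ f=A\circ g$.

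The measure $g_*m$ is $A$-invariant and absolutely continuous, so it equals $m$. Fix $\tau$ strictly between the moduli of the two expanding eigenvalues of $A$. For $\mathcal U$ small, the leaf $W^{uu}_f(x)$ is the set of points $x'$ with $\operatorname{dist}(f^{-n}x,f^{-n}x')=O(\tau^{-n})$, and the same description holds for $A$. Since $g$ is bi-Lipschitz, it sends $W^{uu}_f$ to $W^{uu}_A$.

Thus $\phi\circ g^{-1}$ is an isomorphism of the pairs formed by $A$ and $B$ with their strong unstable lines. By Theorem \ref{tclass} it coincides a.e. with an invertible affine map, and the conclusion follows. $\hfill\square$

\section{Classes of Examples}\label{ex}

\subsection{Series of homoclinic points}

Sums of translates of a homoclinic point are a standard way of coding expansive algebraic systems (see \cite{LS}). They provide the extremal maps for our theorems.

\begin{proposition}\label{pex}
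Let $B$ be hyperbolic. There exists a non-affine equivariant map $\psi:X\to Y$ with the following properties.

(i) $\Delta_v\psi\in\pi(E^u_B)$ a.e. for every $v\in E^u_A$, and $\Delta_v\psi\in\pi(E^s_B)$ a.e. for every $v\in E^s_A$.

(ii) $\omega_\psi(r)=O(r^\sigma)$ if $\sigma<1$, and $\omega_\psi(r)=O(r\log\frac1r)$ if $\sigma=1$.
\end{proposition}

\begin{proof}
Take $k=k^u+k^s\in\Z^p\setminus\{0\}$, with $k^u\in E^u_B$ and $k^s\in E^s_B$. Put $h=\pi(k^u)=-\pi(k^s)$. Then $h\ne0$, and for $j\ge0$,
$$\|B^{-j}h\|=O(e^{-b^+j}),\qquad\|B^jh\|=O(e^{-b^-j}).$$
Choose $N$ with $\sum_{|j|>N}\|B^jh\|<\|h\|/4$. Let $Q\subset X$ be a cube around a non-periodic point, so small that $A^jQ\cap Q=\emptyset$ for $0<|j|\le N$ and $(2N+1)m(Q)<1/2$. Define
$$\psi(x)=\sum_{j\in\Z}\mathbf 1_Q(A^jx)\,B^{-j}h .$$
The series converges uniformly, and $\psi\circ A=B\circ\psi$.

On $Q$ we have $\|\psi-h\|<\|h\|/4$. Outside $\bigcup_{|j|\le N}A^{-j}Q$, which is on a set of measure greater than $1/2$, we have $\|\psi\|<\|h\|/4\le1/8$. So $\psi_*m$ is neither a point mass nor the Haar measure. On the other hand, the linear part of an affine equivariant map has as image a $B$-invariant subtorus, which is $\{0\}$ or $Y$. Therefore $\psi$ is not affine.

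For $v\in\R^d$ let $\vp_j(x)=\mathbf 1_Q(A^j(x+v))-\mathbf 1_Q(A^jx)$. Then $\Delta_v\psi=\sum_j\vp_jB^{-j}h$. Since $Q$ is a cube, there is a constant $K_1$ such that
\begin{equation}\label{cube}
m(\vp_j\ne0)\le K_1\min\{1,|A^jv|\}.
\end{equation}

(i) If $v\in E^u_A$, then \eqref{cube} is summable over $j\le0$. By the Borel--Cantelli Lemma, for a.e. $x$ there is $J$ with $\vp_j(x)=0$ for $j<-J$. Hence
$$\Delta_v\psi(x)=\pi\Big(\sum_{j\ge-J}\vp_j(x)B^{-j}k^u\Big)\in\pi(E^u_B).$$
For $v\in E^s_A$ we argue in the same way, with $-k^s$ in place of $k^u$.

(ii) As $A$ is diagonalizable over $\mathbb C$, \eqref{cube} gives a constant $K_2$ with
$$\omega_\psi(r)\le K_2\sum_{\pm}\ \sum_{j\ge0}\min\{1,re^{a^\pm j}\}\,e^{-b^\pm j}.$$
Split each inner sum at $j=\frac1{a^\pm}\log\frac1r$. It is $O(r^{b^\pm/a^\pm})$ if $b^\pm<a^\pm$, and $O(r\log\frac1r)$ otherwise.
\end{proof}

This completes the proofs of Theorems \ref{tfol} and \ref{treg}.

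\subsection{Automorphisms of $\T^3$ with the same Lyapunov spectrum}

Consider the matrix
$$A=\begin{pmatrix}0&0&1\\1&0&-6\\0&1&5\end{pmatrix}.$$
Its characteristic polynomial $x^3-5x^2+6x-1$ has roots $\lambda_1\approx0.198$, $\lambda_2\approx1.555$ and $\lambda_3\approx3.247$. Let $E$ be the eigenline of $\lambda_3$.

The automorphisms $A$ and $-A$ are isomorphic by \cite{Ka} and \cite{O}. They have the same Lyapunov exponents, and the same entropy along the foliation tangent to $E$. However their traces differ, so by Theorem \ref{tclass} the pairs $(A,E)$ and $(-A,E)$ are not isomorphic.

For maps commuting with $A$, the critical exponent is $\sigma=\log\lambda_2/\log\lambda_3\approx0.375$. By Theorem \ref{treg}, every isomorphism $\phi$ between $A$ and $-A$ satisfies
$$\limsup_{r\to0}r^{-\sigma}\omega_\phi(r)>0.$$

\subsection{Isomorphisms with critical regularity}

Let $A$ be hyperbolic, take $B=A$, and assume $\sigma<1$. With $\psi$ as in Proposition \ref{pex}, the map
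$$\Psi(x,y)=(x,\,y+\psi(x))$$
is a non-affine automorphism of $(X\times X,m)$ which commutes with $A\times A$. Both $\Psi$ and $\Psi^{-1}$ have modulus $O(r^\sigma)$.

Conversely, every map commuting with $A\times A$ which has modulus $o(r^\sigma)$ is affine. Indeed, the proof of Theorem \ref{treg} a) applies to each of its two coordinates. About the source, that proof uses only ergodicity, diagonalizability and the density of $\pi(E)$, and these hold for $A\times A$. So for $A\times A$ the exponent $\sigma$ is critical also in the class of isomorphisms.

\subsection{A non-hyperbolic automorphism}

Let $A=B$ be the companion matrix of the Salem polynomial $x^4-x^3-x^2-x+1$. Being Bernoulli, it commutes with uncountably many automorphisms of $(\T^4,m)$, while only countably many commuting maps are affine. By Theorem \ref{treg} b), every non-affine one satisfies $\int_0^1\omega_\phi(r)\frac{dr}r=\infty$. In particular it belongs to no space $W^{s,1}$ with $s>0$. By Theorem \ref{tclass}, it preserves neither the center foliation nor the foliation tangent to $E^s_A\oplus E^u_A$.

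\begin{thebibliography}{99}

\bibitem{AP} R. Adler, R. Palais, \textit{Homeomorphic conjugacy of automorphisms on the torus}, Proc. Amer. Math. Soc. 16 (1965), 1222--1225.

\bibitem{AW} R. Adler, B. Weiss, \textit{Entropy, a complete metric invariant for automorphisms of the torus}, Proc. Nat. Acad. Sci. USA 57 (1967), 1573--1576.

\bibitem{BS} S. Bhattacharya, K. Schmidt, \textit{Homoclinic points and isomorphism rigidity of algebraic $\Z^d$-actions on zero-dimensional compact abelian groups}, Israel J. Math. 137 (2003), 189--209.

\bibitem{Br} A. Brown, \textit{Rigidity of measures on the torus: smooth stabilizers and entropy}, arXiv:1008.3197.

\bibitem{CT} T. Cover, J. Thomas, \textit{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{EL} M. Einsiedler, E. Lindenstrauss, \textit{Rigidity properties of $\Z^d$-actions on tori and solenoids}, Electron. Res. Announc. Amer. Math. Soc. 9 (2003), 99--110.

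\bibitem{GKS} A. Gogolev, B. Kalinin, V. Sadovskaya, \textit{Local rigidity of Lyapunov spectrum for toral automorphisms}, Israel J. Math. 238 (2020), 389--403.

\bibitem{HHW} H. Hu, Y. Hua, W. Wu, \textit{Unstable entropies and variational principle for partially hyperbolic diffeomorphisms}, Adv. Math. 321 (2017), 31--68.

\bibitem{KS} B. Kalinin, V. Sadovskaya, \textit{Rigidity of strong and weak foliations}, arXiv:2509.13986.

\bibitem{KKS} A. Katok, S. Katok, K. Schmidt, \textit{Rigidity of measurable structure for $\Z^d$-actions by automorphisms of a torus}, Comment. Math. Helv. 77 (2002), 718--745.

\bibitem{Ka} Y. Katznelson, \textit{Ergodic automorphisms of $T^n$ are Bernoulli shifts}, Israel J. Math. 10 (1971), 186--195.

\bibitem{LY} F. Ledrappier, L.-S. Young, \textit{The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension}, Ann. of Math. 122 (1985), 540--574.

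\bibitem{LS} D. Lind, K. Schmidt, \textit{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. 12 (1999), 953--980.

\bibitem{O} D. Ornstein, \textit{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. 4 (1970), 337--352.

\bibitem{Ro} V. A. Rokhlin, \textit{On the fundamental ideas of measure theory}, Mat. Sbornik 25 (1949), 107--150.

\bibitem{SY} R. Saghin, J. Yang, \textit{Lyapunov exponents and rigidity of Anosov automorphisms and skew products}, Adv. Math. 355 (2019), 106764.

\bibitem{Wa} P. Walters, \textit{Topological conjugacy of affine transformations of tori}, Trans. Amer. Math. Soc. 131 (1968), 40--50.

\end{thebibliography}

\end{document}
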